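\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}
\usepackage{enumitem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{classical}{Classical result}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\newcommand{\Om}{\Omega}
\newcommand{\F}{\mathbb F}
\newcommand{\gen}[1]{\langle #1\rangle}
\setlist[enumerate,1]{label=\arabic*),leftmargin=*,itemsep=2pt}
\title{A short proof of the classification of nonsolvable\\
critical groups with the spectrum of $S_{10}$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Lytkina and Mazurov showed that $S_{10}$ and $(A_9\times C_3)\rtimes C_2$ are the
only nonsolvable finite groups that are critical for the spectrum of $S_{10}$. We give
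a short proof that needs no computer calculations. It also determines all nonsolvable
finite groups with this spectrum: they are $S_{10}$ and the groups
$(A_9\times C_3^m)\rtimes C_2$, $m\ge1$. The main step shows that the perfect residual
centralizes every chief $3$-factor of the solvable radical.
\end{abstract}

\tableofcontents

\section{Introduction}

For a finite group $G$, let $\omega(G)$ be its \emph{spectrum}, the set of orders of its
elements, and put
\[
 \Om=\omega(S_{10})=\{1,2,3,4,5,6,7,8,9,10,12,14,15,20,21,30\}.
\]
We call $G$ \emph{$\Om$-critical} if $\omega(G)=\Om$, while $\omega(X/Y)\ne\Om$ whenever
$Y\trianglelefteq X\le G$ and $(X,Y)\ne(G,1)$. For $m\ge1$ let
\[
 H_m=C_3^m\rtimes S_9\cong(A_9\times C_3^m)\rtimes C_2,
\]
where even permutations centralize $C_3^m$ and odd permutations invert it. We give a new
proof of the main theorem of~\cite{LM}.

\begin{theorem}[Lytkina--Mazurov]\label{thm:main}
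The nonsolvable finite $\Om$-critical groups are, up to isomorphism, the two groups
$S_{10}$ and $H_1=(A_9\times C_3)\rtimes C_2$.
\end{theorem}

We deduce it from a stronger statement.

\begin{theorem}\label{thm:all}
A nonsolvable finite group has spectrum $\Om$ if and only if it is isomorphic to $S_{10}$
or to $H_m$ for some $m\ge1$.
\end{theorem}

No solvable group has spectrum $\Om$ by~\cite{LM2}, so Theorem~\ref{thm:all} in fact lists
all finite groups isospectral to $S_{10}$. The result of~\cite{LM2} is not used below.

Here is the plan. Let $R$ be the solvable radical of a nonsolvable group $G$ with spectrum
$\Om$. Then $G/R$ is almost simple, with one of sixteen socles. The proof in~\cite{LM}
analyzes the radical for each socle in turn, using the classification of covers
from~\cite{ZhLM}, many modular character tables and machine calculations. We divide the
problem differently. Call a prime $p$ \emph{active} if the perfect residual $G^\infty$ acts
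nontrivially on some chief $p$-factor inside $R$. We prove that $3$ is not active. If
$7\mid|R|$, this follows by looking at involutions (Section~\ref{sec:seven}). If
$7\nmid|R|$, it rests on one statement about extensions of $L_2(7)$
(Proposition~\ref{prop:L27} and Section~\ref{sec:three}). Once $3$ is known to be inactive,
the socle must contain an element of order $9$, and the theorem follows quickly
(Section~\ref{sec:alt}). Beyond textbook material we use the list of simple
$\{2,3,5,7\}$-groups, some data from the ATLAS, a Hall--Higman type theorem, and one small
Brauer character table.

Several ideas come from~\cite{LM}: the kernel $K$ of Section~\ref{sec:kernel}, the use of
a four-group to produce order $18$, observation~\eqref{eq:rank}, the case of abelian $P_0$
in the second half of Proposition~\ref{prop:L27}, and the use of $U_3(3)$ for $J_2$ and of
the orders $20,30$ for $L_3(4)$. Section~\ref{sec:simple} condenses the corresponding
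reduction there; compare also~\cite{KM}. The way $Q_8$ produces order $28$ appears
in~\cite{LM2}. We prove all of these afresh and assume no result of~\cite{LM}
or~\cite{ZhLM}. The analogous problem for $A_{10}$ was studied by Staroletov~\cite{St}.

\section{Notation and preliminary facts}

All groups are finite. An \emph{$\Om$-group} is a group whose spectrum lies in $\Om$.
Sections of $\Om$-groups are $\Om$-groups. The forbidden orders that we use are
\[
 16,\ 18,\ 24,\ 25,\ 27,\ 28,\ 35,\ 42,\ 45,\ 49,\ 63,
\]
and we often end an argument by naming the one that arises. We write $|X|_p$ for the
$p$-part of $|X|$, and $\mu(X)$ for the set of element orders maximal under divisibility.
A \emph{cover} of a simple group is a perfect central extension of it.

Modules are finite and are taken over prime fields. Weights and eigenspaces are taken over
an algebraic closure, which does not change the ranks of operators. For an element $g$ of
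order $m$ acting on a module $V$ of characteristic $p$, put
\[
 \nu_g=1+g+\dots+g^{m-1}.
\]
If $p\nmid m$, then $V\nu_g=C_V(g)$. If $g,h$ commute and have coprime orders, then
$\nu_{gh}=\nu_g\nu_h$.

\subsection{Classical results}

We freely use coprime action, the Schur--Zassenhaus theorem, the Frattini argument, the
three subgroups lemma and the following facts; see~\cite{KS}. A $p$-group without subgroups
$C_p^2$ is cyclic or generalized quaternion. An involutory automorphism without nontrivial
fixed points inverts the group, which is then abelian. The Fitting subgroup of a solvable
group contains its centralizer. A solvable group centralizing all $p$-factors of a normal
series with elementary abelian factors has a normal $p$-complement. A group centralizing
all factors of a normal series of a $p$-group induces a $p$-group of automorphisms on it.

\begin{classical}[Hall--Higman--Shult; see {\cite[Lemma 3.6]{Vas}}]
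Let $r\ne s$ be primes, let $P$ be an $r$-group, $|g|=s$ and $[P,g]\ne1$. Suppose that
$P\rtimes\gen g$ acts faithfully on a module of characteristic different from $r$. Unless
$r=2$ and $s$ is a Fermat prime, the minimal polynomial of $g$ is $x^s-1$, and so
$\nu_g\ne0$.
\end{classical}

\begin{classical}[see {\cite[Table 1]{Zav}}]
The nonabelian simple $\{2,3,5,7\}$-groups are $L_2(49)$, $S_4(7)$ and the sixteen groups
in the table below.
\end{classical}

The groups $L_2(49)$ and $S_4(7)$ have elements of order $25$, so every nonabelian simple
$\Om$-group $S$ is in the table. The entries are from the ATLAS~\cite{Atlas}, and $M(S)$
is the Schur multiplier. The groups $7{:}3$, $2^3{:}7$, $2^4{:}5$, $3^2{:}4$ and $5^2{:}8$
are Frobenius groups.
\[
\begin{array}{l|l|c|c|l}
S&\mu(S)&|M(S)|&|\Out S|&\text{subgroups}\\ \hline
A_5&2,3,5&2&2&\\
A_6&3,4,5&6&4&3^2{:}4\\
A_7&4,5,6,7&6&2&L_2(7)\\
A_8&4,6,7,15&2&2&A_7,\ 2^3{:}7\\
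A_9&7,9,10,12,15&2&2&A_8\\
A_{10}&8,9,10,12,15,21&2&2&A_8,\ 5^2{:}8\\
L_2(7)&3,4,7&2&2&7{:}3\\
L_2(8)&2,7,9&1&3&2^3{:}7\\
L_3(4)&3,4,5,7&48&12&L_2(7),\ 2^4{:}5\\
U_3(3)&7,8,12&1&2&L_2(7)\\
U_3(5)&6,7,8,10&3&6&A_7,\ C_5^2\\
U_4(2)&5,9,12&2&2&C_3^2\times C_2\\
U_4(3)&5,7,8,9,12&36&8&A_7,\ U_4(2)\\
J_2&7,8,10,12,15&2&2&U_3(3),\ C_5^2\\
S_6(2)&7,8,9,10,12,15&2&1&A_8\\
O_8^+(2)&7,8,9,10,12,15&4&6&A_8,\ C_5^2
\end{array}
\]
In particular, $|S|$ is divisible by $5$ or $7$, and $\Out S$ is a $\{2,3\}$-group. We need
five more facts. The first four are in~\cite{Atlas} and the last is in~\cite{JLPW}.
\begin{enumerate}[label=(S\arabic*)]
\item If $9\notin\omega(S)$, then neither $\Aut S$ nor any cover of $S$ has an element of
order $9$. For such $S$, outer automorphisms of order $3$ exist only for $L_3(4)$ and
$U_3(5)$, and each of them centralizes an element of order $2$ or $7$ in $S$.
\item An element of order $5$ in $\Aut L_3(4)$ has centralizer of order $30$. An almost
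simple group with socle $L_3(4)$ and an element of order $15$ contains $PGL_3(4)$, and so
has an element of order $21$.
\item The group $O_8^+(2).3$ contains $C_3\times G_2(2)$, and so has an element of order $24$.
\item A product of two disjoint transpositions lifts to elements of order $4$ in $2.A_n$.
\item In characteristic $3$, the absolutely irreducible $U_3(3)$-modules have dimensions
$1$, $3$, $3$, $6$, $6$, $7$, $15$, $15$, $27$. Elements of order $7$ fix nonzero vectors
only in those of dimensions $1,7,15,27$, and there elements of order $8$ do so as well.
\end{enumerate}

\subsection{Admissible modules and minimal subgroups}

Call an $X$-module $V$ of characteristic $p$ \emph{admissible} if $V\rtimes X$ is an
$\Om$-group. Since $(gv)^{|g|}=v\nu_g$ in $V\rtimes X$, this means that $X$ is an
$\Om$-group and that $p|g|\in\Om$ whenever $\nu_g\ne0$. The next lemma is well known;
part~2 is a special case of a lemma of Mazurov~\cite[Lemma~1]{Maz}.

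\begin{lemma}\label{lem:adm}
\begin{enumerate}
\item Let $V=M/N$ be an elementary abelian normal section of an $\Om$-group $X$. If
$Y\trianglelefteq X$ and $M\le Y\le C_X(V)$, then $V$ is admissible for $X/Y$.
\item Let a Frobenius group $F\rtimes\gen g$ with abelian $p'$-kernel $F$ act on a module
of characteristic $p$. If $F$ acts nontrivially, then $\nu_g\ne0$.
\item Let $X$ act on a module $V$ of characteristic $p$. Suppose that $\nu_g\ne0$ and that
$C_X(g)$ contains $C_q^2$ for a prime $q\nmid p|g|$. Then $\nu_{gh}\ne0$ for some $h$ of
order $q$ in this subgroup.
\item No nonzero module of characteristic $p$ is admissible for $C_q^2$ if
$\{p,q\}=\{5,7\}$, or for $C_q^2\times C_7^2$ if $\{p,q\}=\{2,3\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
1) We may assume that $N=1$. If $gV$ has order $m$ and $\nu_{gV}\ne0$, then
$(gv)^m=g^m\cdot v\nu_{gV}$ is nontrivial for some $v\in V$, so $pm\in\omega(X)$. Thus
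$V\rtimes X/V$ is an $\Om$-group, and so is its quotient $V\rtimes X/Y$.

2) A nontrivial weight of $F$ has a regular $\gen g$-orbit, so $\nu_g$ is injective on its
weight space.

3) Some $h$ of order $q$ fixes a nonzero vector in the $C_q^2$-module $V\nu_g$. Then
$\nu_g\nu_h\ne0$.

4) Starting from $g=1$, apply part 3 once or twice to get order $35$ or $42$.
\end{proof}

The following is the reduction of Hall and Higman~\cite{HH}.

\begin{lemma}\label{lem:min}
Let $B$ act on a $p$-group $P$, and let $\gen g\trianglelefteq B$ be a $p'$-subgroup with
$[P,g]\ne1$. Let $P_0$ be minimal among the $B$-invariant subgroups of $P$ not centralized
by $g$. Then $P_0=[P_0,g]$, the group $U=P_0/P_0'$ is an irreducible $\F_pB$-module with
$C_U(g)=0$, and $P_0'$ is elementary abelian and centralized by $P_0$ and by $g$.
\end{lemma}
\begin{proof}
Minimality and coprime action give $P_0=[P_0,g]$, whence $C_U(g)=0$. Every proper
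$B$-invariant subgroup of $P_0$ is centralized by $g$, and therefore lies in $P_0'$. So $U$
is an irreducible $\F_pB$-module. As $g$ centralizes $P_0'$, so does $[P_0,g]=P_0$. Finally,
$[u,v]^p=[u^p,v]=1$ for $u,v\in P_0$.
\end{proof}

\section{The spectra of the groups $H_m$}

\begin{proposition}\label{prop:spectra}
For all $m\ge1$ we have $\omega(H_m)=\Om$. No solvable section of $S_{10}$ or $H_1$ has
spectrum $\Om$.
\end{proposition}
\begin{proof}
The spectrum of $A_9\times C_3^m$ is $\omega(A_9)\cup\{21,30\}$. If $s\in S_9$ is odd and
$v\in C_3^m$, then $(sv)^2=s^2$, so $|sv|=|s|$. The odd permutations in $S_9$ have orders
$2,4,6,8,10,12,14,20$. Together these orders make up $\Om$.

A solvable section of $S_{10}$ or $H_1$ of order divisible by $35$ has a Hall subgroup of
order $35$ or $175$. Such a subgroup is abelian, and gives order $35$.
\end{proof}

\section{The quotient by the radical is almost simple}\label{sec:simple}

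From now on $G$ is a nonsolvable group with $\omega(G)=\Om$, and $R$ is its solvable radical.

\begin{lemma}\label{lem:57}
Let $\{p,q\}=\{5,7\}$. If $p\mid|R|$, then $q\nmid|R|$ and $|G|_q=q$.
\end{lemma}
\begin{proof}
Let $M/N$ be the lowest factor of characteristic $5$ or $7$ in a chief series of $G$ inside
$R$. It suffices to treat the case in which its characteristic is $p$. A Sylow $q$-subgroup
of $G$ embeds in $G/M$, so it contains no $C_q^2$ by Lemma~\ref{lem:adm}. As $q^2\notin\Om$,
its order is $q$. Suppose that $q\mid|R|$. Then $G$ has a chief factor of order $q$, which
the perfect group $G^\infty$ centralizes. The nonabelian composition factors of $G$ have
order prime to $q$, hence divisible by $p$. This gives $35$.
\end{proof}

\begin{proposition}\label{prop:simple}
The group $G/R$ is almost simple.
\end{proposition}
\begin{proof}
Suppose that the socle of $G/R$ is a product $T_1\times\dots\times T_k$ of $k\ge2$
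nonabelian simple groups. Since $35\notin\Om$, all $|T_i|$ are divisible by the same prime
$q\in\{5,7\}$ and are prime to the other one, $p$. Thus $q^2\mid|G|$, and $p\nmid|R|$ by
Lemma~\ref{lem:57}. Take $g\in G/R$ of order $p$. If $g$ normalizes $T_1$, it centralizes
$T_1$, because $p\nmid|\Aut T_1|$. Otherwise it centralizes a diagonal copy of $T_1$ in the
product of the $p$ conjugates of $T_1$ under $\gen g$. In both cases $35$ occurs.
\end{proof}

\section{The commutator kernel and active primes}\label{sec:kernel}

Let $X$ be an $\Om$-group with solvable radical $R_X$ such that $X/R_X$ is almost simple. Put
\[
 L_X=X^\infty,\qquad K_X=[R_X,L_X].
\]
The image of $L_X$ in $X/R_X$ is the socle. A chief factor $V$ of $X$ inside $R_X$ is
\emph{active} if $L_X$ acts nontrivially on it, and its characteristic is then an
\emph{active prime} of $X$. If $C_X(V)\not\le R_X$, then $X/C_X(V)$ is solvable and $V$ is
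not active. So
\begin{equation}\label{eq:act}
 C_X(V)\le R_X\quad\text{for every active factor }V.
\end{equation}
In particular, an element that inverts an active factor lies in $R_X$.

\begin{lemma}\label{lem:K}
\begin{enumerate}
\item We have $K_X=[K_X,L_X]$. The group $L_X/K_X$ is a cover of the socle, and its
centralizer in $X/K_X$ is $R_X/K_X$.
\item A prime is active if and only if it divides $|K_X|$.
\item Let $g\in X$ have order $q\in\{5,7\}$, where $q\nmid|R_X|$. Then $g\in L_X$. If $P$ is
a $g$-invariant Sylow $p$-subgroup of $R_X$, then $p$ is active if and only if $[P,g]\ne1$.
\end{enumerate}
\end{lemma}
\begin{proof}
1) As $L_X$ is perfect, the three subgroups lemma gives $[R_X,L_X]=[R_X,L_X,L_X]$. The rest
follows from the definition of $K_X$, since the socle of $X/R_X$ has trivial centralizer.

2) The chief factors between $K_X$ and $R_X$ are inactive, so active primes divide $|K_X|$.
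Let $p$ be inactive. Then $K_X\le L_X$ has a normal $p$-complement $N$. The perfect group
$L_X$ centralizes the factors of a normal series of the $p$-group $K_X/N$, and hence
centralizes $K_X/N$. So $K_X=[K_X,L_X]\le N$.

3) The index of $L_X$ is prime to $q$, so $g\in L_X$. By~\eqref{eq:act}, $g$ centralizes
exactly the inactive factors inside $R_X$. Now use coprime action.
\end{proof}

For our group $G$ we write $L=L_G$ and $K=K_G$, and $S$ is the socle of $G/R$.

\begin{lemma}\label{lem:pre}
\begin{enumerate}
\item Every chief factor of $G$ of characteristic $5$ or $7$ is active.
\item If $S$ contains $2^3{:}7$, then $R$ is a $\{2,3\}$-group.
\item If $S$ contains $U_4(2)$, then $7\nmid|R|$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $V$ be a chief factor of characteristic $p$, where $\{p,q\}=\{5,7\}$. By
Lemma~\ref{lem:57}, $L$ has an element of order $q$ outside $R$. It fixes no nonzero vector
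of $V$, which proves part~1. Thus $X=G/C_G(V)$ maps onto $G/R$, and $V$ is a faithful
admissible $X$-module.

2) Let $T$ be a Sylow $2$-subgroup of the preimage of $2^3$ in $X$. By the Frattini argument,
some $a$ of order $7$ normalizes $T$ and does not centralize it. The Hall--Higman--Shult
theorem gives $\nu_a\ne0$, and hence $35$ or $49$.

3) Let $p=7$. Take a subgroup $Y\le X$ minimal subject to mapping onto $C_3^2\times C_2\le S$.
The kernel of this map lies in $\Phi(Y)$, so $Y$ is nilpotent and contains a subgroup
$C_3^2\times\gen t$ with $|t|=2$. If $C_V(t)\ne0$, Lemma~\ref{lem:adm}(3) gives $42$. So $t$
inverts $V$ and is central in $X$. Since $9\in\omega(U_4(2))$, we get $18$.
\end{proof}

\begin{proposition}\label{prop:L27}
Let $X$ be an $\Om$-group with $X/R_X\cong L_2(7)$ and $7\nmid|R_X|$. If $3$ is active in
$X$, then no other prime is active.
\end{proposition}
\begin{proof}
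Fix $p\in\{2,5\}$, and let $X$ have least order among such groups in which both $3$ and $p$
are active. By parts 1 and 2 of Lemma~\ref{lem:K}, $X$ is perfect. Let $V\le R_X$ be a
minimal normal subgroup of $X$. By minimality of $X$, the factor $V$ is active, its
characteristic is $3$ or $p$, and this prime is inactive in $X/V$.

We will use two remarks. First, $|M(L_2(7))|=2$, so by Lemma~\ref{lem:K} the prime $3$ is
active in a nontrivial quotient of $X$ exactly when it divides the order of the radical of
that quotient. Second, let $U$ be a faithful irreducible module for
$7{:}3=\gen{a,b}$, where $|a|=7$ and $|b|=3$. In characteristic $2$ it has dimension $3$, and
$a$ has eigenvalues $\zeta,\zeta^2,\zeta^4$ with $|\zeta|=7$. In characteristics $3$ and $5$
it has dimension $6$, and $a$ acts irreducibly. In all cases $b$ permutes the eigenspaces of
$a$ in triples, so $C_U(b)=U(1+b+b^2)$ has dimension $\frac13\dim U$.

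\medskip\noindent\textbf{1. $V$ is a $3$-group.}
Then $|R_X/V|$ is prime to $21$. Let $P$ be a Sylow $p$-subgroup of $R_X/V$. By the Frattini
argument and the Schur--Zassenhaus theorem, $N_{X/V}(P)$ contains a group
$B=\gen{a,b}\cong7{:}3$. By~\eqref{eq:act} and Lemma~\ref{lem:adm}(2), $\nu_b\ne0$ on $V$.
Also $[P,a]\ne1$. Choose $P_0$ and $U$ by Lemma~\ref{lem:min}.

If $p=5$, then $C_{P_0}(b)$ maps onto $C_U(b)\cong C_5^2$. So it contains $C_5^2$, and
Lemma~\ref{lem:adm}(3) gives $45$.

Let $p=2$. The group $P_0'$ is an image of $\bigwedge^2U$, on which $a$ has no eigenvalue $1$.
Since $a$ centralizes $P_0'$, we get $P_0\cong C_2^3$. Let $t$ be the involution of
$C_{P_0}(b)$. We claim that $\nu_b\ne0$ on $C_V(t)$. This is clear if $P_0$ centralizes $V$.
Otherwise all seven nontrivial characters of $P_0$ occur in $V$, as $a$ permutes them
transitively. Three of them are trivial on $t$, and $b$ permutes these cyclically, which
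proves the claim. Hence $\nu_{bt}\ne0$, giving $18$.

\medskip\noindent\textbf{2. $V$ is a $p$-group.}
Put $Y=X/V$ if a Sylow $3$-subgroup of $R_X$ centralizes $V$, and $Y=X/C_X(V)$ otherwise.
In both cases $3$ is active in $Y$, the module $V$ is admissible for $Y$, and a Sylow
$3$-subgroup $P$ of $R_Y$ acts on $V$ either trivially or faithfully. We will find an element
of order $9$ in $Y$ that fixes a nonzero vector of $V$. This gives $18$ or $45$.

By the Frattini argument, $N_Y(P)$ contains an element $a$ of order $7$ and a $3$-element $b$
with $a^b=a^2$. Then $b^3\in P$ and $[P,a]\ne1$. Choose $P_0$ and $U$ by Lemma~\ref{lem:min}
for $B=\gen{a,b}$. The central $3$-element $b^3$ of $B$ is trivial on $U$, so $\dim U=6$ and
$\theta=1+b+b^2$ has rank $2$ on $U$. Moreover, $[P_0,b^3,a]=1=[b^3,a]$, so $b^3$ centralizes
$[P_0,a]=P_0$ by the three subgroups lemma.

For $u\in P_0$ put $x_u=bu$. Then
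\[
 x_u^3=b^3\cdot u^{b^2}u^bu .
\]
Call $u$ \emph{good} if $u^{b^2}u^bu\notin P_0'$, that is, if $\theta$ does not annihilate
the image of $u$ in $U$. Eight ninths of the elements of $P_0$ are good. If $u$ is good, then
$a$ does not centralize $x_u^3$, so $|x_u|=9$.

If $P$ is trivial on $V$, then $B$ acts on $V$ as $7{:}3$. By Lemma~\ref{lem:adm}(2), $b$ fixes
a nonzero vector, and so does every $x_u$. Assume from now on that $P$ is faithful on $V$.

Suppose that $P_0$ is abelian, so that $P_0=U$. Choose a weight $\lambda$ of the abelian group
$P_0\gen{b^3}$ on $V$ that is nontrivial on $U\theta$. It is not fixed by $b$, since a fixed
character is trivial on $U\theta$. It takes the value $\lambda(b^3)^{-1}$ on three of the nine
elements of $U\theta$, so $\lambda(x^3)=1$ for some $x=x_u$ with $u$ good. For $0\ne v\in
V_\lambda$, the vectors $v,vx,vx^2$ lie in distinct weight spaces. Their sum is nonzero and is
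fixed by $x$.

Suppose that $P_0$ is nonabelian, and choose a weight $\lambda\ne1$ of $P_0'$ on $V$. The
alternating form $\lambda([u,w])$ on $U$ is nonzero and $a$-invariant. It is nondegenerate
because $a$ is irreducible on $U$. Let $u$ be good and $x=x_u$. Then $\lambda([x^3,w])\ne1$
for some $w\in P_0$, so on $V_\lambda$ the operator $x^3$ is conjugate to its multiple by a
primitive cube root of unity. Hence $x^3$ fixes a nonzero vector $v\in V_\lambda$. If
$\lambda^b\ne\lambda$, then $x$ fixes $v+vx+vx^2\ne0$ as before.

Finally, let $\lambda^b=\lambda$. For good $u$, the element $x_u$ acts on $V_\lambda$ and has
an eigenvalue whose cube is $1$. Fix $w\in P_0\setminus P_0'$ whose image in $U$ is fixed by
$b$. Then $[x_u,w]=[b,w][u,w]\in P_0'$, and $\lambda([x_u,w])=1$ for only one third of all
$u\in P_0$. So there is a good $u$ with $\lambda([x_u,w])\ne1$. On $V_\lambda$, this $x_u$ is
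conjugate to its multiple by a primitive cube root of unity. Therefore it has eigenvalue $1$.
\end{proof}

\section{Radicals of order divisible by $7$}\label{sec:seven}

\begin{proposition}\label{prop:seven}
If $3$ is active in $G$, then $7\nmid|R|$.
\end{proposition}
\begin{proof}
Suppose that $7\mid|R|$. By Lemma~\ref{lem:57}, $5\nmid|R|$ and $|G|_5=5$. By
Lemma~\ref{lem:pre} and the table, $S$ is $A_5$, $A_6$, $A_7$ or $L_3(4)$. Take $c\in L$ of
order $5$. It acts without nontrivial fixed points on every $c$-invariant $7$-section of $R$,
so the order of such a section is a power of $7^4$.

Let $J$ be a $c$-invariant Hall $\{3,7\}$-subgroup of $R$, let $P$ be a $c$-invariant Sylow
$3$-subgroup of $J$, and put $Q=[P,c]$. Then $Q=[Q,c]\ne1$, so every nontrivial quotient of
$Q$ by a $c$-invariant subgroup is noncyclic. By the Hall--Higman--Shult theorem,
\begin{equation}\label{eq:Q}
 Q\text{ centralizes every elementary abelian $7$-section of $R$ normalized by }Q\gen c .
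\end{equation}
The center of a $c$-invariant Sylow $7$-subgroup of $J$ contains a subgroup $A\cong C_7^3$.
For $r\in\{2,3\}$ we observe that
\begin{equation}\label{eq:rank}
 \text{if $A$ acts nontrivially on an $r$-group $Y$, then $Y\rtimes A$ contains }
 C_r^2\times C_7^2 .
\end{equation}
Indeed, $Y$ is generated by the groups $C_Y(A_0)$ with $|A:A_0|=7$, so $A$ acts nontrivially
on one of them. Having an automorphism of order $7$, this group is neither cyclic nor
generalized quaternion.

\medskip\noindent\textbf{1. $Q\le O_3(G)$.}
If $O_7(J)\ne1$, then $Q$ centralizes $Z(O_7(J))$ by~\eqref{eq:Q}. Otherwise $A$ acts
faithfully on $O_3(J)$, the Fitting subgroup of $J$. Either way $G$ contains
$C_3^2\times C_7^2$, so $O_2(G)=1$ by Lemma~\ref{lem:adm}(4). Hence the largest normal
subgroup $O$ of odd order in $R$ is nontrivial.

The Fitting subgroup $F$ of $R/O$ is a $2$-group, and every subgroup of odd order in $R/O$
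acts faithfully on it. If $7\nmid|O|$, then $O$ is a $3$-group and $R/O$ contains
$C_2^2\times C_7^2$ by~\eqref{eq:rank}. This contradicts Lemma~\ref{lem:adm}(4) for
$O/\Phi(O)$. So there is a chief $7$-factor $V_0$ of $G$ inside $O$.

Suppose that the image $\bar Q$ of $Q$ in $R/O$ is nontrivial. Then the noncyclic group
$\bar Q$ acts on the nontrivial $2$-group $[F,\bar Q]$, so $[F,\bar Q]\bar Q$ has an element of
order $6$. By~\eqref{eq:Q}, this group lies in the image of the normal subgroup $C_R(V_0)$,
and we get $42$. Thus $Q\le O$. The elements of $O$ that centralize all chief $7$-factors of
$G$ form a normal subgroup of $G$. It contains $Q$ and has a normal $7$-complement, which is a
$3$-group. So $Q\le O_3(G)$.

\medskip\noindent\textbf{2. Involutions.}
Put $N=O_3(G)$. Since $[N,c]\ne1$, there is an active chief factor $W$ inside $N$. Let
$V=M/N$ be a minimal normal subgroup of $G/N$ inside $O/N$. It is an active $7$-factor of
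dimension divisible by $4$. Then
\begin{equation}\label{eq:inv}
 \text{every involution $t\in G$ with $\dim C_V(t)\ge2$ inverts $N$.}
\end{equation}
Indeed, $C_M(t)$ contains $C_7^2$. If $C_N(t)\ne1$, then some element of order $7$ in this
subgroup centralizes an element of order $3$ in $C_N(t)$, giving $42$.

The perfect group $L$ acts on $V$ with determinant $1$, so $\dim C_V(t)$ is even for
involutions $t\in L$. Hence every involution of $L$ inverts $V$ or $W$. In particular, all
involutions of $L$ lie in $R$.

\medskip\noindent\textbf{3. The element $c$ centralizes every $2$-subgroup that it normalizes.}
Otherwise Lemma~\ref{lem:min} gives a $2$-group $T_0=[T_0,c]\le L$ with $T_0/T_0'$ irreducible
of dimension $4$. No $g\in T_0\setminus T_0'$ inverts a nonzero $T_0\gen c$-module of odd
characteristic. For the conjugates of $g$ under $\gen c$ generate $T_0$, so $T_0$ would act by
scalars, and then $T_0=[T_0,c]$ would act trivially.

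Let $\lambda$ be a weight of $T_0'$ on $V$. Its weight space $V_\lambda$ is
$T_0\gen c$-invariant. The map $g\mapsto\lambda(g^2)$ is a quadratic form on $T_0/T_0'$, and a
quadratic form in four variables over $\F_2$ has a nontrivial zero. So some
$g\in T_0\setminus T_0'$ has $g^2$ trivial on $V_\lambda$. As $g$ does not invert $V_\lambda$,
it fixes a nonzero vector. Since $28\notin\Om$, it follows that $g$ is an involution. But $g$
inverts neither $V$ nor $W$, contrary to step~2.

Consequently $2$ is not active, and $|K|$ is odd. Also $S\not\cong L_3(4)$. Otherwise we may
assume that $c$ maps into $2^4{:}5$, and then it acts nontrivially on a $c$-invariant Sylow
$2$-subgroup of the preimage of $2^4$.

\medskip\noindent\textbf{4. A Sylow $2$-subgroup.}
Now $S$ is $A_5$, $A_6$ or $A_7$, so $|M(S)|_2=2$. By step~2, all involutions of $L/K$ are
central. Hence $L/K$ has a unique involution $zK$, where $z\in L$ and $|z|=2$. Put $B=C_G(z)$.
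Then $G=KB$ by the Frattini argument, and a Sylow $2$-subgroup $T$ of $B$ is Sylow in $G$.

The group $T\cap L$ is noncyclic and has a unique involution, so it contains a subgroup $Q_8$
with center $\gen z$. If $C_V(z)\ne0$, then the four-group $Q_8/\gen z$ acts on $C_V(z)$, and
some element of order $4$ fixes a nonzero vector. This gives $28$. So $z$ inverts $V$.

Suppose that $z$ is the only involution of $T$. Then $T$ is generalized quaternion of order at
most $16$. Since $[T\cap R,T\cap L]\le T\cap K=1$, we have $T\cap R=\gen z$. Thus
$|G/R|_2\le8$, and $G/R$ is $A_5$, $S_5$, $A_6$ or $A_7$. None of these has an element of order
$10$. As $|R|_2=2$ and $5\nmid|R|$, this contradicts $20\in\omega(G)$.

So $T$ has an involution $t\ne z$. Since $V=C_V(t)\oplus C_V(tz)$, we may assume that
$\dim C_V(t)\ge2$. By~\eqref{eq:inv}, $t$ inverts $N$. Hence $N$ is abelian and
$N=C_N(z)\times C_N(tz)$.

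\medskip\noindent\textbf{5. An element of order $9$.}
By step~1 and Lemma~\ref{lem:K}, the prime $3$ is inactive in $G/N$, and $3\nmid|KN/N|$. So
$NB$ contains a Sylow $3$-subgroup of $G$, and there is an element $xn$ of order $9$ with $x$ a
$3$-element of $B$ and $n\in N$. Since $18\notin\Om$, every $3$-element of $B$ has order at
most $3$. Thus the endomorphism $\theta\colon u\mapsto u^{x^2}u^xu$ of $N$ is nontrivial,
because $n\theta=(xn)^3$. Put $Y=C_B(N)$. For any $3$-element $y\in Yx$ and any $u\in N$ with
$u\theta\ne1$, the element $yu$ has order $9$.

Suppose that $|Y|$ is even. Since $\dim V\ge4$, every four-group in $G$ contains an involution
whose fixed space on $V$ has dimension at least $2$. By~\eqref{eq:inv}, $Y$ contains no
four-group. So a Sylow $2$-subgroup of $Y$ has a unique involution $s$, and $B=YC_B(s)$ by the
Frattini argument. Choose a $3$-element $y\in Yx\cap C_B(s)$. Then $yn$ commutes with $s$,
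giving $18$.

Suppose that $|Y|$ is odd. As $t$ inverts $N$, we have $Y\gen t\trianglelefteq B$, and so
$B=YC_B(t)$. Choose a $3$-element $y\in Yx\cap C_B(t)$. There is $u$ in $C_N(z)$ or in
$C_N(tz)$ with $u\theta\ne1$. Then $yu$ commutes with $z$ or with $tz$, giving $18$ again.
\end{proof}

\section{The prime $3$ is not active}\label{sec:three}

In this section and the next, bars denote images in $\bar G=G/K$. Thus $\bar L$ is a cover of
$S$ and $\bar R=C_{\bar G}(\bar L)$. If $K$ is a $p$-group, it centralizes every chief factor
of $G$ inside $K$, so these factors are admissible for $\bar G$.

\begin{proposition}\label{prop:three}
The order of $K$ is not divisible by $3$.
\end{proposition}
\begin{proof}
Suppose that $3$ is active. By Proposition~\ref{prop:seven}, $7\nmid|R|$, so $7\mid|S|$. If
$S\cong L_2(8)$, then $5\mid|R|$, contrary to Lemma~\ref{lem:pre}(2). By the table, $S$
therefore contains $L_2(7)$. The preimage of this subgroup in $G$ has the same active primes as
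$G$, by Lemma~\ref{lem:K}(3). Proposition~\ref{prop:L27} shows that $K$ is a $3$-group, and
then $5\nmid|R|$ by Lemma~\ref{lem:pre}(1). So $R$ is a $\{2,3\}$-group and $35\mid|S|$. By
the table, either $S$ contains $A_7$, or $S$ is $J_2$ or $L_3(4)$.

Let $W$ be an active chief factor inside $K$. The group $\bar L$ contains $L_2(7)$ or
$SL_2(7)$, and hence a subgroup $\gen{a,b}\cong7{:}3$. By Lemma~\ref{lem:adm}(2), $\nu_b\ne0$
on $W$. As $\bar R$ centralizes $a$, it has no elements of order $4$ or $6$. As it centralizes
$b$, it contains no four-group, since otherwise Lemma~\ref{lem:adm}(3) gives $18$. Hence
$|R|_2\le2$.

\medskip\noindent\textbf{1. $S$ contains $A_7$.}
Suppose that $Z(\bar L)$ has odd order. Then it is a normal $3$-subgroup of $\bar G$ and is
trivial on $W$, so $W$ is a faithful admissible $S$-module. The cycle $e=(1\,2\,3)\in A_7$ lies
in the Frobenius group $A_4$ on $\{1,2,3,4\}$, so $\nu_e\ne0$. It also centralizes a four-group
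on $\{4,5,6,7\}$. This gives $18$.

So $Z(\bar L)$ contains an involution $z$, and $\bar R=\gen z$ because
$6\notin\omega(\bar R)$. Moreover, $9\notin\omega(S)$ and $|M(S)|$ is even. The table leaves
$S=A_n$ with $n\in\{7,8\}$, and $\bar L=2.A_n$. Since $20\in\omega(G)$, the group $G/R$ has an
element of order $10$, so $G/R=S_n$. The sixth power of $(1\,2\,3\,4)(5\,6\,7)$ is a product of
two transpositions. By (S4), a preimage of this permutation in $\bar G$ has order $24$.

\medskip\noindent\textbf{2. $S=J_2$.}
Since $M(U_3(3))=1$, the group $\bar L$ contains $U_3(3)$. In particular it has an element of
order $8$, so $3\nmid|\bar R|$. Take $g\in G$ of order $21$. There is no such order in
$\Aut J_2$, so $g^7\in K$. Then $g^3$ fixes a nonzero vector in some chief factor inside $K$.
All subgroups of order $7$ in $G$ are conjugate, so the elements of order $7$ in $U_3(3)$ fix
nonzero vectors in this factor too. Applying (S5) to its composition factors, we get $24$.

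\medskip\noindent\textbf{3. $S=L_3(4)$.}
Take $c\in G$ of order $5$. As $|G|_5=5$, the group $C_G(c)$ has elements of orders $20$ and
$30$. By (S2) and $|R|_2\le2$, a Sylow $2$-subgroup of $C_G(c)$ is cyclic of order $4$ and its
involution lies in $R$. Hence some involution $z\in R$ centralizes an element of order $15$.

Put $B=C_G(z)$. Then $G=RB$ by the Frattini argument, and $C_R(z)=\gen z\times P$ for a
$3$-group $P$. If $P\ne1$, take a chief factor of $B$ inside $P$. It is admissible for $B/P$,
which contains $\gen z\times7{:}3$. If an element of order $7$ is trivial on this factor, we
get $42$. Otherwise Lemma~\ref{lem:adm}(2) gives $18$. So $P=1$, and $G/R\cong B/\gen z$ has an
element of order $15$. By (S2) it has an element of order $21$, and $B$ has one of order $42$.
\end{proof}

\section{The socles $A_9,A_{10}$}\label{sec:alt}

\begin{lemma}\label{lem:socle}
The socle $S$ is $A_9$ or $A_{10}$. The group $K$ is a $2$-group, $\bar R$ is a $3$-group, and
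$\bar L\cong S$.
\end{lemma}
\begin{proof}
By Proposition~\ref{prop:three}, $\bar G$ has an element $x$ of order $9$. Suppose that
$9\notin\omega(S)$. By (S1), $x$ induces an automorphism of $S$ of order at most $3$. If this
automorphism is outer, it centralizes an element of order $2$ or $7$ in $S$. By coprime action,
$x$ then centralizes an element of the same order in $\bar L$, giving $18$ or $63$. If it is
inner, then $x$ lies in the central product $\bar L\bar R$. But $\bar L$ has no element of order
$9$ by (S1), and neither has $\bar R$, which centralizes an involution. So $\bar L\bar R$ has no
such element. This contradiction shows that $9\in\omega(S)$.

By the table, $S$ now contains $2^3{:}7$ or $U_4(2)$. Lemma~\ref{lem:pre} gives $7\nmid|R|$,
which excludes $U_4(2)$ itself. It also excludes $L_2(8)$, for which $5$ would divide $|R|$.

Let $S$ be $U_4(3)$, $S_6(2)$ or $O_8^+(2)$. Then $\bar R$ centralizes an element of order $8$,
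so $3\nmid|R|$, and $21\in\omega(G/R)$. As $21\notin\omega(S)$, the index of $S$ in $G/R$ is
divisible by $3$. So $S=O_8^+(2)$, and (S3) gives $24$.

Thus $S$ is $A_9$ or $A_{10}$. By Lemma~\ref{lem:pre}(2), $R$ is a $\{2,3\}$-group, so $K$ is a
$2$-group. The group $\bar R$ centralizes an element of order $9$, so it is a $3$-group.
Finally, $Z(\bar L)\le\bar R$ and $|M(S)|=2$, whence $\bar L\cong S$.
\end{proof}

\begin{lemma}\label{lem:A9}
The group $G/R$ is not isomorphic to $A_9$.
\end{lemma}
\begin{proof}
Suppose otherwise, so that $\bar G=A_9\times\bar R$. Let $W$ be any chief factor of $G$ inside
$K$. We have $C_W(A_9)=0$, since $18\notin\Om$.

Let $e\in A_9$ be a $3$-cycle. The group $A_6$ on the other six points acts on $C_W(e)$. If it
acts nontrivially, Lemma~\ref{lem:adm}(2) for $3^2{:}4$ gives an element $d\in A_6$ of order $4$
with $\nu_{de}\ne0$, and hence $24$. Therefore disjoint $3$-cycles have the same fixed space on
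$W$. Any two $3$-cycles are both disjoint from a third one, so $C_W(e)=C_W(A_9)=0$.

It follows that $W$ has no trivial composition factor for a subgroup $A_5\cong SL_2(4)$ on five
points. In characteristic $2$, the nontrivial absolutely irreducible $SL_2(4)$-modules are the
natural module, its Frobenius twist and their tensor product. An element of order $5$ has no
eigenvalue $1$ on any of them. So $5$-cycles fix no nonzero vector of $W$.

Thus $C_K(c)=1$ for every $c\in G$ of order $5$. All $2$-elements of $R$ lie in $K$, so an
element of order $20$ in $G$ keeps its order in $G/R$. But $20\notin\omega(A_9)$.
\end{proof}

\begin{proposition}\label{prop:end}
The group $G$ is isomorphic to $S_{10}$ or to $H_m$ for some $m\ge1$.
\end{proposition}
\begin{proof}
If $S=A_{10}$, then $\bar R$ centralizes an element of order $8$. So $\bar R=1$, and $\bar G$ is
$A_{10}$ or $S_{10}$.

If $S=A_9$, then $G/R=S_9$ by Lemma~\ref{lem:A9}. Let $y\in\bar G$ be a $2$-element mapping to
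an $8$-cycle. Then $|y|=8$ and $y^2\in\bar L$, so $\bar L\gen y\cong S_9$ is a complement to
$\bar R$. The element $y^2$ centralizes $\bar R$, and $C_{\bar R}(y)=1$ because $24\notin\Om$.
Hence $y$ inverts $\bar R$, which is abelian. It is elementary abelian because $18\notin\Om$,
and it is nontrivial because $21\in\omega(\bar G)\setminus\omega(S_9)$. So $\bar G\cong H_m$.

In either case $\bar G$ contains a Frobenius group with complement $C_8$ and abelian kernel of
odd order inside $\bar L$. This is $5^2{:}8\le A_{10}$ or $AGL_1(9)=3^2{:}8\le S_9$. Suppose
that $K\ne1$, and take a chief factor inside $K$. The simple group $\bar L$ acts faithfully on
it, since a trivial action would give $18$. Then Lemma~\ref{lem:adm}(2) gives $16$. So $K=1$.
Finally, $G\not\cong A_{10}$ because $20\notin\omega(A_{10})$.
\end{proof}

\section{Proof of the main theorem}

Theorem~\ref{thm:all} follows from Propositions~\ref{prop:spectra} and~\ref{prop:end}.

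\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:all}, a nonsolvable $\Om$-critical group is $S_{10}$ or some $H_m$. For
$m\ge2$ the group $H_m$ is not critical, since it has a proper subgroup $H_1$.

Conversely, a section of $S_{10}$ or $H_1$ with spectrum $\Om$ is nonsolvable by
Proposition~\ref{prop:spectra}. So it is isomorphic to $S_{10}$, of order $10!$, or to some
$H_m$, of order $3^m\cdot9!$. The least of these orders is $|H_1|$, so $H_1$ is critical. The
number $3^5$ divides every $|H_m|$ but not $10!$, so $S_{10}$ is critical. The two groups have
different orders and are therefore not isomorphic.
\end{proof}

\end{document}
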